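\documentclass[reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\def\zz{{\bf Z}}
\def\co{\colon}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The Hausmann-Weinberger invariant of $\zz^n$]{A Short Computation of the Hausmann-Weinberger Invariant of Free Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hausmann-Weinberger invariant, free abelian group, four-manifold, Euler characteristic}


\begin{abstract}
Kirk and Livingston found the least Euler characteristic of a closed orientable 4--manifold with fundamental group $\zz^n$. We give a short, self-contained proof of their theorem. The minimizing manifolds come from a single construction that raises the rank by four, applied to examples of ranks $4$, $6$, $7$ and $9$.
\end{abstract}

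\maketitle

\section{Introduction}

Every finitely presented group $G$ occurs as $\pi_1(M)$ for some closed oriented 4--manifold $M$, and the Hausmann-Weinberger invariant $q(G)$ is the smallest value that $\chi(M)$ can take \cite{hw}. For $G=\zz^n$ the general estimates of \cite{hw} read
$$(n-1)(n-4)/2\le q(\zz^n)\le (n-1)(n-2).$$
Kotschick \cite{ko} asked for the exact value, and Kirk and Livingston \cite{kl} found it.

\begin{theorem}[Kirk-Livingston]\label{main}
One has $q(\zz^3)=2$ and $q(\zz^5)=6$. For every other $n\ge 0$,
$$q(\zz^n)=\begin{cases}(n-1)(n-4)/2, & n\equiv 0,1 \pmod 4;\\ (n-2)(n-3)/2, & n\equiv 2,3\pmod 4.\end{cases}$$
\end{theorem}

Later, Baldridge and Kirk \cite{bk} studied the symmetric square of a surface, which is a symplectic minimizer when $n\equiv 2 \pmod 4$. Kirk and Livingston brought the signature into the problem in \cite{kl2}, and Hildum \cite{hi} extended the methods of \cite{kl} to families of right-angled Artin groups. We know of no proof of the whole of Theorem~\ref{main} other than the original one.

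The difficulty lies in constructing the minimizers. In \cite{kl} they are assembled from six examples, of ranks $6,7,8,9,11$ and $12$, and from three lists of relations that abelianize $\zz^3*\zz^4$, $\zz^3*\zz^6$ and $\zz^5*\zz^6$. Most of these call for a separate commutator calculation, left to the reader. The lists combine to abelianize $\zz^m*\zz^n$ when $m,n>2$ and $6\mid mn$, and an induction in steps of twelve, begun after the ranks up to $17$ have been reached, completes the argument.

Here we pass directly from $\zz^n$ to $\zz^{n+4}$, using three copies of $T^2\times(\text{surface})$ whose genera grow with $n$ (Theorem~\ref{step}). One calculation covers $n=4$ and all $n\ge6$. This removes the three lists, the divisibility condition, and the examples of ranks $8$, $11$ and $12$. Only ranks $7$ and $9$ still need an argument of their own, and each takes a few lines. Every calculation is written out.

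The geometric method is that of \cite{kl}: take connected sums with products of surfaces, then use surgery to identify the new generators with products of old ones. The lower bounds and the examples of rank at most $7$ also come from \cite{kl}, and we include their proofs. What is new is Theorem~\ref{step} and the example of rank $9$.

\section{Notation and basic facts}

Manifolds are closed, connected and oriented, and $\Sigma_g$ is the surface of genus $g$. If $\pi_1(M)\cong\zz^n$, Poincar\'e duality gives
\begin{equation}\label{chi}
\chi(M)=2-2n+\beta_2(M),
\end{equation}
where $\beta_2$ may be computed over any field. As in \cite{kl}, let $h(n)$ be the least value of $\beta_2(M)$ for such $M$. Write $C(n,2)=n(n-1)/2$, and let $\epsilon_n\in\{0,1\}$ be its residue mod $2$. Thus $\epsilon_n=0$ exactly when $n\equiv0,1\pmod 4$. By (\ref{chi}), Theorem~\ref{main} is equivalent to
\begin{equation}\label{goal}
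h(3)=6,\qquad h(5)=14,\qquad h(n)=C(n,2)+\epsilon_n\quad (n\ne3,5).
\end{equation}

Our group theory consists of two facts. First, centralizers are subgroups, so an element that commutes with two of $x$, $y$, $xy$ commutes with the third. Second, if $p$ and $p'$ both commute with $q$ and $q'$, then
\begin{equation}\label{prod}
[pq,p'q']=[p,p'][q,q'].
\end{equation}

\section{Lower bounds on $h(n)$}

\begin{theorem}\label{lower}
For all $n$, $h(n)\ge C(n,2)+\epsilon_n$. Moreover, $h(3)\ge6$ and $h(5)\ge14$.
\end{theorem}

\begin{proof}
Use $\zz/2$ coefficients. Let $f\co M\to T^n$ induce an isomorphism on $\pi_1$. Up to homotopy, $T^n$ is obtained from $M$ by attaching cells of dimension at least three, so $f^*$ is injective on $H^2$. The ring $H^*(T^n)$ is the exterior algebra on a basis $e_1,\dots,e_n$ of $H^1(T^n)$. Hence $\beta_2(M)\ge C(n,2)$. If equality holds, then $f^*$ is onto $H^2(M)$, and every class in $H^2(M)$ has square zero. The intersection form is then nonsingular and alternating, so its rank $C(n,2)$ is even. This proves the first claim.

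A nonsingular form that vanishes on a subspace of dimension $d$ has rank at least $2d$. For $n=3$ the intersection form vanishes on $f^*H^2(T^3)$, since $H^4(T^3)=0$, and we may take $d=3$.

For $n=5$, duality in $T^5$ shows that the functional $\xi\mapsto\langle f^*\xi,[M]\rangle$ on $H^4(T^5)$ has the form $\xi\mapsto\langle D\xi,[T^5]\rangle$ with $D\in H^1(T^5)$. Choose the basis so that $D$ is a multiple of $e_1$. Consider the seven classes $e_ie_j$ with $i<j$ and $i\le2$. The product of $e_1$ with any two of them is zero, because it repeats $e_1$ or $e_2$. So we may take $d=7$.
\end{proof}

\section{Algebraic and geometric blocks}

We group relators into copies of the standard presentation of $\pi_1(T^2\times\Sigma_g)$.

\begin{definition}
Let $s,t,x_1,\dots,x_k$ be elements of a free group, with $k\ge0$ even. The \emph{block} $(s,t\mid x_1,\dots,x_k)$ consists of the relators
$$[s,t],\qquad [s,x_i],\quad [t,x_i]\quad(1\le i\le k),$$
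together with the \emph{surface relator} $[x_1,x_2][x_3,x_4]\cdots[x_{k-1},x_k]$. Its \emph{weight} is $2k+2$. Let $w(n)$ be the least total weight of a presentation of $\zz^n$ that has $n$ generators and whose relators form a union of blocks.
\end{definition}

The block $(s,t\mid\ )$ has weight $2$ and says that $s$ and $t$ commute, so $w(n)$ is finite. A block with $k=2$ has weight $6$ and says that its four entries commute pairwise; this is the 4--reduction of \cite{kl}. All relators in a block are products of commutators. Therefore a group given by $n$ generators and a union of blocks is $\zz^n$ as soon as its generators commute.

\begin{theorem}\label{geom}
There is a smooth 4--manifold $M$ with $\pi_1(M)\cong\zz^n$ and $\beta_2(M)=w(n)$. In particular, $h(n)\le w(n)$.
\end{theorem}

\begin{proof}
Fix a presentation of weight $w(n)$. Begin with the connected sum of $n$ copies of $S^1\times S^3$ (the sphere $S^4$ if $n=0$). It has $\chi=2-2n$, and its fundamental group is free on the $n$ generators.

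For each block $(s,t\mid x_1,\dots,x_{2g})$, take the connected sum with $T^2\times\Sigma_g$. This lowers $\chi$ by $2$. Then identify the $2g+2$ standard generators of $\pi_1(T^2\times\Sigma_g)$ with $s,t,x_1,\dots,x_{2g}$ by surgery on $2g+2$ disjoint circles. The circles have trivial normal bundles because the manifold is orientable. Each surgery replaces $S^1\times B^3$ by $B^2\times S^2$, which kills the class of the circle and raises $\chi$ by $2$.

The net effect is to impose the relators of the block and to raise $\chi$ by $4g+2$, the weight of the block. At the end $\pi_1(M)\cong\zz^n$ and $\chi(M)=2-2n+w(n)$. Now apply (\ref{chi}).
\end{proof}

The next result is the inductive step. The idea is that two blocks leave six pairs of generators not known to commute. These pairs form two paths of length three. Two such paths fit together to form the complete graph on four vertices, so one more block deals with all six.

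\begin{theorem}\label{step}
If $n=4$ or $n\ge6$, then $w(n+4)\le w(n)+4n+6$.
\end{theorem}

\begin{proof}
Take a presentation of $\zz^n$ of weight $w(n)$. Call four of its generators $a,b,c,d$. Divide the other $n-4$ into three sets, of sizes $0,0,n-4$ if $n$ is even and $1,1,n-6$ if $n$ is odd. Let $L_1,L_2,L_3$ list the three unions of two of these sets. Each list has even length, and each of the $n-4$ generators appears in exactly two lists. Add generators $s,t,u,v$ and the blocks
\begin{align*}
B_1&=(s,\ t\mid c,\ dv,\ L_1),\\
B_2&=(u,\ v\mid a,\ bs,\ s,\ t,\ L_2),\\
B_3&=(su,\ tcbv\mid ad,\ tc,\ L_3).
\end{align*}
There are $8+2(n-4)=2n$ entries to the right of the bars, so the added weight is $4n+6$. We show that the resulting group is abelian. The old generators commute with each other, so the lists $L_i$ contribute nothing to the surface relators.

By $B_2$, the elements $u$ and $v$ commute with each other and with $a,b,s,t$. By $B_1$, the elements $s$ and $t$ commute with each other and with $c$ and $dv$, hence with $d$. The surface relators of $B_1$ and $B_2$ become $[c,dv]$ and $[a,bs]$, so $c$ commutes with $v$ and $a$ commutes with $s$. Put
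$$(p_1,p_2,p_3,p_4)=(a,t,b,s),\qquad (q_1,q_2,q_3,q_4)=(d,c,v,u).$$
We now know that every $p_i$ commutes with every $q_j$, that $[p_i,p_j]=1$ when $|i-j|>1$, and that $[q_i,q_j]=1$ when $|i-j|=1$.

By $B_3$, the elements $su,tcbv,ad,tc$ generate an abelian group. This group contains $ad,tc,bv,su$, which are the four products $p_iq_i$. By (\ref{prod}),
$$[p_i,p_j][q_i,q_j]=1\qquad\text{for all } i\ne j.$$
In each of these equations one factor is already known to be trivial, so both are. Thus $a,b,c,d,s,t,u,v$ commute pairwise.

Each remaining generator lies in two of the lists, and it commutes with $b$ and $c$. It therefore commutes with two of the three pairs $\{s,t\}$, $\{u,v\}$, $\{su,tv\}$, and hence with all of $s,t,u,v$.
\end{proof}

\section{Basic examples}\label{examples}

\begin{itemize}
\item $n\le 5$: Using one block of weight $2$ for each pair of generators gives $w(0)=w(1)=0$, $w(2)\le2$ and $w(3)\le6$. The block $(a,b\mid c,d)$ gives $w(4)\le6$. A fifth generator and four more blocks of weight $2$ give $w(5)\le14$.

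\smallskip
\item $n=6$: The blocks $(a,b\mid c,d)$ and $(s,t\mid a,b,c,d)$ give $w(6)\le16$.

\smallskip
\item $n=7$: Take generators $a,b,c,d,e,s,t$ and the blocks
$$(a,b\mid c,d),\qquad (s,t\mid b,c,d,e),\qquad (a,e\mid bs,ct).$$
Since $[b,c]=1$, the second surface relator gives $[d,e]=1$. After the first two blocks it remains to show that $e$ commutes with $a,b,c$, and that $a$ commutes with $s,t$. By the third block, $a$ and $e$ commute with each other and with $bs$ and $ct$. As $e$ commutes with $s,t$, it commutes with $b,c$. As $a$ commutes with $b,c$, it commutes with $s,t$. Hence $w(7)\le6+10+6=22$.

\smallskip
\item $n=9$: Take generators $r_i,s_i,t_i$, indexed by $i\in\zz/3$, and the three blocks
$$(s_i,t_i\mid s_{i+1},t_{i+1},r_{i+1},r_{i+2}).$$
Since $[s_i,t_i]=1$ for all $i$, the surface relators say that the $r_i$ commute pairwise. So generators with different indices commute, and only the commutators $[r_i,s_i]$ and $[r_i,t_i]$ remain. Add the block
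$$(r_0s_1,\ r_1s_2\mid r_2s_0,\ t_0t_1t_2).$$
Its four entries commute pairwise, and (\ref{prod}) gives, for each $i$,
\begin{align*}
1&=[r_is_{i+1},\,r_{i+1}s_{i+2}]=[s_{i+1},r_{i+1}],\\
1&=[r_is_{i+1},\,t_0t_1t_2]=[r_i,t_i].
\end{align*}
Hence $w(9)\le3\cdot10+6=36$.
\end{itemize}

\section{The induction: the proof of Theorem~\ref{main}}

Section~\ref{examples} shows that $w(3)\le6$ and $w(5)\le14$, and that
\begin{equation}\label{upper}
w(n)\le C(n,2)+\epsilon_n
\end{equation}
for $n=0,1,2,4,6,7,9$. We have $C(n+4,2)=C(n,2)+4n+6$ and $\epsilon_{n+4}=\epsilon_n$. So Theorem~\ref{step} carries (\ref{upper}) from $n$ to $n+4$ whenever $n=4$ or $n\ge6$. Starting from $4,6,7$ and $9$, we obtain (\ref{upper}) for all $n\ge6$. By Theorem~\ref{geom} the same upper bounds hold for $h(n)$, and they agree with the lower bounds of Theorem~\ref{lower}. This proves (\ref{goal}), and with it Theorem~\ref{main}. \qed

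\section{Remarks}

Theorem~\ref{lower} applies to topological manifolds and Theorem~\ref{geom} produces smooth ones. We thus recover the observation of \cite{kl} that $q(\zz^n)$ is the same in both categories. Miller Eismeier \cite{me} has shown that for some groups the two values differ.

The estimates in \cite{kl} for finitely generated abelian groups with torsion use only the existence of the minimizers for $\zz^n$, so the manifolds built here serve equally well for that purpose.

\end{document}
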